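\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Convergence, Generality and Stability of Quasi-isotropic Expansions in Varying Speed of Light Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study inhomogeneous Albrecht--Magueijo cosmologies with pressure $(\gamma-1)\rho c^2$, speed of light $c=c_0t^{2n/3\gamma}$ and arbitrary $G(t)$. For $n>1-3\gamma/2$ we prove that the quasi-isotropic series at the initial singularity, which has three arbitrary functions, converges for all $0<\gamma\le2$. Under an explicit condition we also construct convergent singular solutions with eight arbitrary functions. For $n<1-3\gamma/2$ and $\gamma<2$ the quasi-isotropic series converges at late times and contains nine arbitrary functions, which we show is the full number for this theory. If moreover $\gamma>1$, it describes the future of an open set of smooth Cauchy data on any closed orientable three-manifold, including long-wavelength data with large shear. Thus, in the range where a varying $c$ solves the flatness problem, the quasi-isotropic solution is a general solution.
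\end{abstract}

\tableofcontents

\section{Introduction}

The idea that light travelled faster in the early Universe was put forward by Moffat \cite{Mof} and by Albrecht and Magueijo \cite{AM} as a way around the horizon and flatness problems that needs no accelerated expansion. In the varying speed of light (VSL) model of \cite{AM}, the Einstein equations are imposed in a preferred frame with $c=c(t)$ and $G=G(t)$, and $c$ is not differentiated in computing the curvature. Barrow \cite{B1} solved the Friedmann models with $c$ proportional to the $n$-th power of the scale factor and found that the curvature dies away when $n<1-3\gamma/2$. Their singularities were analysed in \cite{MC}. Linear perturbations were treated in \cite{AM}, while heuristic estimates in \cite{B1,B2} suggested that velocities and shear might spoil the approach to isotropy.

In general relativity, the quasi-isotropic expansion is due to Lifshitz and Khalatnikov \cite{LK}. It was extended to other fluids in \cite{KKS}, and it is a special case of the long-wavelength iteration \cite{CDLP}. Anguige and Tod \cite{AT} proved existence of isotropic singularities for $1<\gamma\le2$, and Andersson and Rendall \cite{AR} constructed general Kasner-like singularities for $\gamma=2$. Starobinsky \cite{St} observed that with a cosmological constant a quasi-isotropic series becomes general at late times. For rigorous results in that setting see \cite{Ren,RS}, and for a recent stability theorem with decelerated expansion see \cite{BFW}.

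The work closest to ours is that of Trachilis \cite{Tr}, who carried the quasi-isotropic method over to the VSL model. He computed two terms of a formal series at the singularity, for $n>1-3\gamma/2$ and $\gamma\ne2/3,2$. He found three arbitrary functions where he expected eight, and concluded that the solution is not general.

We first show that a general solution has nine arbitrary functions when $\dot c\neq0$. We then prove the following.
\begin{enumerate}
\item For $n>1-3\gamma/2$ the series of \cite{Tr} exists to all orders and converges for analytic data, also when $\gamma=2/3$ or $2$ (Theorem \ref{t1}).
\item There are convergent expansions at the singularity with eight arbitrary functions. They exist for $\gamma=2$ whenever $n>-2$, and for each $\gamma<2$ when $n$ is large enough (Theorem \ref{t2}).
\item For $n<1-3\gamma/2$ and $\gamma<2$ there is a convergent late-time quasi-isotropic series with all nine functions (Theorem \ref{t3}).
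\item If in addition $\gamma>1$, this behaviour is nonlinearly stable, with no assumption of symmetry or analyticity (Theorem \ref{t4}).
\end{enumerate}

The plan of the paper is as follows. Sections 2.1--2.3 contain the field equations, the count of free data and a convergence lemma. Sections 2.4 and 2.5 deal with the singularity, and Sections 2.6 and 2.7 with late times. Section 2.8 shows that the threshold $n=1-3\gamma/2$ is sharp and collects the counts. We discuss the results in Section 3. Two lemmas are proved in the appendices.

\section{Solutions with varying $c$ and $G$}

Throughout, $0<\gamma\le2$, $G(t)$ is any positive function, and
\begin{equation}
A=\frac4{3\gamma},\qquad c=c_0t^\sigma,\qquad \sigma=\frac{nA}2,\qquad \delta=2+2\sigma-A=\frac{2(3\gamma-2+2n)}{3\gamma}.
\end{equation}
Thus $\delta>0$ means $n>1-3\gamma/2$. We also put
\[
w=\gamma-1,\qquad \omega=2-\gamma,\qquad \nu=\frac2\gamma-1,\qquad D=t\partial_t .
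\]
A hat denotes the trace-free part.

\subsection{Free data of the Cauchy problem}

Write the metric as $c^2dt^2-h_{\alpha\beta}dx^\alpha dx^\beta$. Let $k=\frac12h^{-1}\dot h$ and $\theta=\tr k$, and let $\Ric$ and $P$ be the mixed Ricci tensor and the scalar curvature of $h$. Put $\mu=8\pi G\rho$, let $v$ be the fluid velocity in units of $c$, and let $u_0=(1-|v|^2)^{-1/2}$. The energy, momentum and stress are
\[
E=\mu(\gamma u_0^2-w),\qquad J=\gamma\mu u_0^2\,v,\qquad S=\gamma\mu u_0^2\,v\otimes v+w\mu I .
\]
The field equations of \cite{AM}, in the synchronous form used in \cite{Tr} and with all velocity terms kept, are
\begin{gather}
2E=c^2P+\theta^2-\tr k^2,\qquad J=c\,(d\theta-\dv k),\label{con}\\
\dot k+\theta k+c^2\Ric=S+\tfrac12(E-\tr S)I.\label{ev}
\end{gather}
The function $G$ enters only through $\mu$.

The definitions of $E$ and $J$ are equivalent to
\begin{equation}\label{mu}
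(E-\mu)(E+w\mu)=|J|^2,\qquad v=\frac J{E+w\mu}.
\end{equation}
Since $\gamma\ne0$, for $E>0$ and small $|J|/E$ these determine $\mu/E$ as an analytic function of $|J|^2/E^2$, equal to $1$ at the origin. For $\gamma>1$ there is a unique root $\mu\in(0,E]$ whenever $E>|J|$. We call $(h,k)$ \emph{admissible} if the quantities $E,J$ given by (\ref{con}) satisfy one of these open conditions.

The constraints therefore just define $\mu$ and $v$. What remains is a closed system for $h$ and $K=tk$:
\begin{equation}\label{sys}
Dh=2hK,\qquad DK=\mathcal F(K)+\mathcal R,
\end{equation}
where
\begin{align}
\mathcal F(K)&=(1-\tr K)K+\frac\omega4\big((\tr K)^2-\tr K^2\big)I,\\
\mathcal R&=-t^2c^2\Big(\Ric-\frac\omega4PI\Big)+t^2\,\frac{J\otimes J-\frac\omega2|J|^2I}{E+w\mu}.\label{R}
\end{align}
This is a second-order equation for the symmetric tensor $h$, solved for $\ddot h$. By the Cauchy--Kovalevskaya theorem it has a unique local analytic solution for any admissible analytic data, so there are $12$ free functions.

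If $n\ne0$, the value of $c$ determines $t$. The only coordinate changes that preserve both the synchronous form and the function $c(t)$ are then the three time-independent changes of the $x^\alpha$. Hence \emph{a general solution has nine arbitrary functions}. The count of eight in \cite{Tr} also subtracts a change of synchronous time, which is available only for constant $c$.

\subsection{Balance of energy and momentum}

Denote the right side of (\ref{ev}) by $W$. Since $\dot h=2hk$, the standard variation formulas give
\[
\dot P=-2\tr(k\Ric)-\frac2c\dv J,\qquad \partial_t(\dv k)=\dv\dot k+k\,d\theta-\tfrac12d\tr k^2 .
\]
Differentiating (\ref{con}), and using (\ref{ev}) and $\dv\Ric=\frac12dP$, we get
\begin{align*}
\dot E&=c\dot cP-c\dv J-2\theta E+\theta\tr W-\tr(kW),\\
\partial_t(J/c)&=-\theta J/c-dE+d\tr W-\dv W ,
\end{align*}
with $J$ regarded as a one-form. Inserting $W$ gives
\begin{equation}\label{bal}
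\dot E+\theta E+\tr(kS)+c\dv J=c\dot cP,\qquad \dot J+\theta J+c\dv S=\frac{\dot c}cJ .
\end{equation}
For Friedmann models the first equation is the modified conservation law of \cite{AM,B1}. The sources arise because $c$ is not differentiated in (\ref{ev}). In particular, the model is not general relativity written with lapse $c(t)$.

\subsection{Expansions and their convergence}

All our series will come from equations of one type. Let $s=|\ln t|$, let a prime denote $\partial_s$, and let $\partial$ stand for spatial derivatives. For a vector-valued function $y$ put $[y]=(y,y',\partial y,\partial y',\partial^2y)$, and consider
\begin{equation}\label{abs}
y''+M_1(s,x)y'+M_0(s,x)y=f(s,x,y,y')+\tau F(s,x,\tau,[y]),
\end{equation}
where $\tau=\tau(s)=O(e^{-\beta s})$ and $\beta>0$. We assume that $M_0,M_1,f,F$ are bounded and continuous, and holomorphic in all arguments except $s$. This is required for large $s$, for $x$ in a complex neighbourhood of a point $x_0$, and for $(\tau,[y])$ in a fixed ball about the origin. We also assume that $f$ vanishes to second order at $y=y'=0$.

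Replace $\tau$ by $\epsilon\tau$ and $y$ by $\sum_{m\ge1}\epsilon^my_m$. Equating powers of $\epsilon$ gives
\begin{equation}\label{rec}
y_m''+M_1y_m'+M_0y_m=R_m ,
\end{equation}
where $R_m$ is a polynomial in $\tau,[y_1],\dots,[y_{m-1}]$.

\begin{lemma}\label{l1}
Let $y_m$, $m\geq 1$, solve (\ref{rec}). Suppose that they are holomorphic on a common neighbourhood of $x_0$, and that for each $m$ we have $y_m,y_m'=O(e^{-m\beta s})$ locally uniformly there. Then $|[y_m]|\le(Ce^{-\beta s})^m$ near $x_0$, with $C$ independent of $m$. Hence $\sum y_m$ converges for large $s$ to a solution of (\ref{abs}).
\end{lemma}

The proof is in Appendix A.

\subsection{The quasi-isotropic balance at the singularity}

Put
\[
h=t^Ag,\qquad K=\tfrac A2I+\kappa,\qquad \tau=c^2t^{2-A}=c_0^2t^\delta .
\]
We call a smooth solution \emph{quasi-isotropic with seed metric $a$}, as $t\to0$ or as $t\to\infty$, if the following hold in that limit. For some $\beta>0$, the tensors $g-a$ and $\kappa$ and each of their spatial derivatives are $O(e^{-\beta s})$. Moreover $t^2\mu$ stays bounded and $|v|\to0$.

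A direct computation gives $\mathcal F(\frac A2I+\kappa)=-L\kappa+Q(\kappa)$, with $Q$ quadratic and
\[
L\kappa=\nu\hat\kappa+\tfrac13(\tr\kappa)I .
\]
Let $q=d\tr\kappa-\dv\kappa$, and raise its index with $g$. Then
\[
\mathcal R=\tau\Big(-\Ric(g)+\frac\omega4P(g)I+\frac{q\otimes q-\frac\omega2|q|^2I}{t^2(E+w\mu)}\Big),
\]
while $2t^2E=\tau P(g)+(\tr K)^2-\tr K^2$ and $t^4|J|^2=\tau|q|^2$. At $\tau=0$, $\kappa=0$ we have $t^2E=3A^2/4>0$. By (\ref{mu}), $\mathcal R/\tau$ is therefore analytic there.

Now write $g=a(I+y)$ with $y$ self-adjoint for $a$. Then $\kappa=\frac12(I+y)^{-1}Dy$ and $D^2y=2(I+y)(D\kappa+2\kappa^2)$, so (\ref{sys}) becomes
\begin{equation}\label{yeq}
D^2y+L\,Dy=f(y,Dy)+\tau F(x,\tau,[y]).
\end{equation}
Here $f$ vanishes to second order and $F(x,0,0)=-2\Ric(a)+\frac\omega2P(a)I$. This is the equation for the symmetric tensor $h$ after a linear change of unknown, so it preserves self-adjointness. For analytic $a$ it has the form (\ref{abs}) in whichever limit makes $\tau\to0$.

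The solutions of $D^2y+L\,Dy=0$ are sums of constants and of the modes
\begin{equation}\label{modes}
t^{-\nu}\,\Sigma(x)\quad(\tr\Sigma=0),\qquad t^{-1}\,T(x)I ,
\end{equation}
with $\ln t$ in place of $t^{-\nu}$ if $\nu=0$.

\begin{lemma}\label{l2}
Let a solution be quasi-isotropic in a limit in which $\tau\to0$. Then $y$ has an asymptotic expansion in terms $e^{-\alpha s}s^j\varphi(x)$, $\alpha>0$, to which $D$ and spatial derivatives may be applied. The expansion is determined by $a$ and by the amplitudes of those modes (\ref{modes}) that decay in this limit.
\end{lemma}

\begin{proof}
We may take $\beta\le|\delta|$. All estimates below include $Dy$ and every spatial derivative. Suppose that $y$ equals a finite sum of such terms up to $O(e^{-rs})$. This holds for $r=\beta$, with the empty sum.

Since $f$ vanishes to second order and $\tau=O(e^{-\beta s})$, Taylor's formula shows that the right side of (\ref{yeq}) is a finite sum of such terms up to $O(e^{-(r+\beta/2)s})$. Integrating this constant-coefficient equation gives the same statement for $y$, with $r+\beta/4$ in place of $r$. The only constants of integration are amplitudes of decaying modes. By induction the expansion exists to all orders. Comparing coefficients in (\ref{yeq}) in order of increasing $\alpha$ determines it from these amplitudes.
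\end{proof}

\begin{theorem}\label{t1}
Let $0<\gamma\le2$ and $n>1-3\gamma/2$. For every analytic metric $a$ there is a solution
\[
h=t^Aa\Big(I+\sum_{m\ge1}b_m(x)\,\tau^m\Big),
\]
and the series converges for small $t$, locally uniformly in $x$. The $b_m$ are determined by $a$. Every smooth solution that is quasi-isotropic as $t\to0$ has the series built from its seed as its asymptotic expansion.
\end{theorem}

\begin{proof}
With $y_m=b_m\tau^m$, equation (\ref{rec}) expresses $m\delta(m\delta+L)b_m$ in terms of $a,b_1,\dots,b_{m-1}$. The eigenvalues of $L$ are $\nu\ge0$ and $1$, and $\delta>0$, so $b_m$ is uniquely determined. Lemma \ref{l1} applies with $\beta=\delta$. No mode (\ref{modes}) decays as $t\to0$, so Lemma \ref{l2} gives the last statement.
\end{proof}

With $\Ric$ and $P$ computed from $a$, the first terms are
\begin{align}
b_1&=-\frac2\delta\Big(\frac{\widehat{\Ric}}{\delta+\nu}+\frac{(3\gamma-2)P}{12(\delta+1)}\,I\Big),\label{b1}\\
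8\pi G\rho\,t^2&=\frac{3A^2}4+\frac{1+2\sigma}{2(\delta+1)}P\,\tau+O(\tau^2),\\
v_\alpha&=\frac\gamma8\,ct\,\tau\Big[\Big(\frac1{\delta+\nu}-\frac{3\gamma-2}{\delta+1}\Big)\partial_\alpha P+O(\tau)\Big].
\end{align}
For radiation and $n=0$ we recover $b_1=-\frac43\Ric+\frac5{18}PI$, as in \cite{LK}. In general $c_0^2b_1$ agrees with the tensor $b^\beta_\alpha$ of \cite{Tr} once the denominator $3\gamma+2+8n$ there is corrected to $3\gamma+2+4n$. The logarithms anticipated in \cite{Tr} for $\gamma=2/3$ and $\gamma=2$ do not occur.

\subsection{The Kasner-like balance at the singularity}

To obtain more arbitrary functions at $t=0$ we make the leading term anisotropic. The data are an analytic metric $a$, an analytic function $\mu_0>0$ and an analytic $a$-self-adjoint tensor $K_*$, with
\begin{equation}\label{kas}
\tr K_*=1,\qquad \tr K_*^2=\begin{cases}1,&\gamma<2,\\ 1-2\mu_0,&\gamma=2.\end{cases}
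\end{equation}
Let $p_1\le p_2\le p_3$ be the eigenvalues of $K_*$. They need not be distinct.

\begin{theorem}\label{t2}
Suppose that at a point $x_0$
\begin{equation}\label{cond}
2\sigma+4p_1>\omega+\max(\omega,\,p_3-p_1).
\end{equation}
Then near $x_0$ and for small $t$ there is a solution, given by a convergent series, such that as $t\to0$
\[
tk\to K_*,\qquad h(t^{-K_*}\cdot\,,t^{-K_*}\cdot)\to a,\qquad t^\gamma\mu\to\mu_0,\qquad |v|\to0 .
\]
\end{theorem}

\begin{proof}
We use components in an analytic $a$-orthonormal frame, with coframe $\bar\eta$. Let $\Lambda$ be the maximum in (\ref{cond}). Fix $\lambda<\sigma+2p_1$ with $2\lambda>\omega+\Lambda$, and put $\beta=2(\lambda-\omega)$. Then $\beta>\Lambda-\omega\ge0$. Below, the $p_i$ are the values at $x_0$, and $\varepsilon>0$ can be made as small as we wish by shrinking the complex neighbourhood of $x_0$.

\emph{Leading term.} We start from the Bianchi I solution at each point, as in \cite{CDLP}. Define $V$ and $\zeta$ by
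\begin{equation}\label{V}
\dot V^2=\tfrac32\tr\hat K_*^2+3\mu_0V^\omega,\quad V(0)=0,\qquad \dot\zeta=1/V,\quad \zeta-\ln t\to0 .
\end{equation}
For $\gamma=2$ we have $V=t$. For $\gamma<2$, $V/t$ is an analytic function of $\mu_0t^\omega$, equal to $1$ at the origin. Put
\[
B=V^{1/3}e^{\zeta\hat K_*},\qquad K^0=(DB)B^{-1}=\frac tV\Big(\frac{\dot V}3I+\hat K_*\Big).
\]
From (\ref{V}) we get $(\tr K^0)^2-\tr(K^0)^2=2t^2\mu_0V^{-\gamma}$ and $DK^0=\mathcal F(K^0)$. Also $K^0\to K_*$ and $Bt^{-K_*}\to I$.

In the coframe $\eta=B\bar\eta$, with dual frame $e_i$, let $h$ have components $I+y$ and $K$ have components $K^0+z$. Then (\ref{sys}) reads
\begin{align}
Dy&=yK^0-K^0y+2(I+y)z,\label{k1}\\
Dz&=K^0z-zK^0+\mathcal F(K^0+z)-\mathcal F(K^0)+\mathcal R .\label{k2}
\end{align}
We eliminate $z$ by (\ref{k1}) and put $y=t^\omega\tilde y$. This gives a second-order equation for the symmetric matrix $\tilde y$.

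\emph{Gradient terms.} The matrices $B$ and $B^{-1}$ are $O(t^{p_1-\varepsilon})$ and $O(t^{-p_3-\varepsilon})$. By Cauchy's estimates, so are their spatial derivatives. On two-forms $B^{-1}$ acts by its cofactor matrix, which is $B/V$. The components of $d\eta$ in the basis $\eta\wedge\eta$ are therefore $O(t^{2p_1-1-2\varepsilon})$.

Since $1-p_3\ge2p_1$, both the vectors $tc\,e_i$ and $tc$ times the structure functions of $e_i$ are $O(t^\lambda)$, together with their derivatives. Each term of $t^2c^2\Ric$ contains two such factors, and each term of $t^2J$ contains one. Thus, for $[\tilde y]$ in a small fixed ball,
\begin{gather*}
t^2c^2\Ric=O(t^{2\lambda}),\qquad t^2J=O(t^\lambda),\\
t^{2-\omega}E=\mu_0+o(1)+O(|\tilde y|+|D\tilde y|),
\end{gather*}
and all of these are holomorphic in $x$ and $[\tilde y]$. It follows that $|J|^2/E^2=O(t^\beta)$, and then by (\ref{R}) that $t^{-\omega}\mathcal R=O(t^\beta)$. So the equation for $\tilde y$ has the form (\ref{abs}) with $\tau=t^\beta$.

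\emph{Linear part.} As $t\to0$, the linearization of (\ref{k1})--(\ref{k2}) without $\mathcal R$ tends to a block triangular system. Its diagonal blocks are $y\mapsto yK_*-K_*y$ and
\[
z\mapsto K_*z-zK_*-\phi_1(z)K_*+\tfrac\omega2\phi_2(z)I,
\]
where $\phi_1(z)=\tr z$ and $\phi_2(z)=\tr z-\tr(K_*z)$.

Diagonalize $K_*(x_0)$. On off-diagonal matrices both blocks have eigenvalues $p_i-p_j$. On diagonal matrices the first block vanishes. The second has the eigenvalue $0$ together with those of
\[
\begin{pmatrix}-1&3\omega/2\\ \tr K_*^2-1&\omega\end{pmatrix},
\]
which is its action on $(\phi_1,\phi_2)$. By (\ref{kas}) this matrix is triangular, with eigenvalues $-1$ and $\omega$. All eigenvalues are thus at most $\Lambda$. Consequently, for small times $t'<t$ and $x$ near $x_0$, the linear propagator for $(\tilde y,D\tilde y)$ from $t'$ to $t$ is $O((t/t')^{\Lambda-\omega+\varepsilon})$.

\emph{Conclusion.} Since $\beta>\Lambda-\omega+\varepsilon$, every equation (\ref{rec}) can be solved by integrating from $t=0$. This gives $\tilde y_m,D\tilde y_m=O(t^{m\beta})$. Lemma \ref{l1} now yields a solution with $y,z=O(t^{\omega+\beta})$. In the original frame $K-K^0=B^{-1}zB$, which tends to zero because $\omega+\beta>p_3-p_1$. The other limits follow from $y\to0$ and the estimates for $E$ and $J$.
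\end{proof}

The data consist of $11$ functions, with no differential constraint, and they are recovered from the solution as limits. After the spatial coordinate changes, \emph{eight} remain.

For $\gamma=2$ and $K_*=I/3$, condition (\ref{cond}) is exactly $\delta>0$. For every $n>-2$, the data of the stiff quasi-isotropic solution therefore lie inside an open family with eight functions.

For $\gamma<2$ we have $p_1\ge-1/3$ and $p_3-p_1\le2/\sqrt3$, so all Kasner exponents are allowed once $n$ is large. For radiation, $n>2+2/\sqrt3$ suffices.

\subsection{The quasi-isotropic balance at late times}

Let now $\delta<0$ and $\gamma<2$. Then $\tau\to0$ as $t\to\infty$, and in this limit both modes (\ref{modes}) decay.

\begin{theorem}\label{t3}
Let $0<\gamma<2$ and $n<1-3\gamma/2$. Let $a$ be a metric, $\Sigma$ a trace-free $a$-self-adjoint tensor and $T$ a function, all analytic. Then there is a solution
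\begin{equation}\label{late}
h=t^Aa\Big(I+\sum_{m\ge1}\ \sum_{i+j+l=m}t^{\,i\delta-j\nu-l}\,y_{ijl}(x,\ln t)\Big),
\end{equation}
where $i,j,l\ge0$ and the $y_{ijl}$ are polynomials in $\ln t$. The sum over $m$ converges for large $t$, locally uniformly in $x$. The total coefficient of $t^{-\nu}(\ln t)^0$ in the bracket has trace-free part $\Sigma$, and that of $t^{-1}(\ln t)^0$ has trace $3T$. For every $0<\beta<\min(|\delta|,\nu,1)$,
\begin{equation}\label{rates}
\frac{|\hat k|}\theta=O(t^{-\beta}),\qquad t^2\mu=\frac{3A^2}4+O(t^{-\beta}),\qquad |v|=O(t^{\delta/2-\beta}).
\end{equation}
\end{theorem}

\begin{proof}
The operator $D(D+L)$ acts as $D(D+\nu)$ on trace-free parts and as $D(D+1)$ on traces. For $\alpha>0$ it maps the space of functions $t^{-\alpha}\times(\text{polynomial in }\ln t)$ onto itself. It is injective there, except on trace-free parts when $\alpha=\nu$ and on traces when $\alpha=1$. In these two cases we choose the preimage whose polynomial has no constant term.

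Solve (\ref{rec}) by this rule, adding $t^{-\nu}\Sigma+t^{-1}TI$ to $y_1$. By induction $y_m$ has the form shown in (\ref{late}), and the two distinguished coefficients are as stated. Moreover $y_m,Dy_m=O(t^{-m\beta})$, so Lemma \ref{l1} gives convergence and $[y]=O(t^{-\beta})$. The rates (\ref{rates}) follow from the formulas for $E$ and $|J|$ in Section 2.4.
\end{proof}

If $\delta\ne-1,-\nu$, the series begins
\[
h=t^Aa\big(I+c_0^2b_1t^\delta+\Sigma\,t^{-\nu}+T\,t^{-1}I+\cdots\big),
\]
with $b_1$ given by (\ref{b1}). Distinct triples $(a,\Sigma,T)$ give distinct solutions. The number of arbitrary functions is therefore $6+5+1-3=9$, that of a general solution.

The function $T$ is the offset between the local age of the Universe and the clock that governs $c$. For constant $c$ it reflects only the choice of synchronous time.

\subsection{Nonlinear stability}

A count of analytic functions does not by itself show that an open set of Cauchy data is covered. We now prove this. Let $M$ be a closed orientable three-manifold and fix $t_1>0$. Let $\mathcal O$ be the set of smooth admissible data at $t_1$ whose solution exists for all $t\ge t_1$ and is quasi-isotropic as $t\to\infty$.

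\begin{theorem}\label{t4}
Let $1<\gamma<2$ and $n<1-3\gamma/2$.
\begin{enumerate}
\item[(a)] $\mathcal O$ is open in the $C^\infty$ topology. In particular, the flat Friedmann solution on a torus and the solutions of Theorem \ref{t3} on $M$ are future stable.
\item[(b)] Let $h_1$ be any smooth metric and $k_1$ any smooth $h_1$-self-adjoint tensor with $\tr k_1>(\tr k_1^2)^{1/2}$. Then $(\ell^2h_1,k_1)\in\mathcal O$ for all sufficiently large constants $\ell$.
\item[(c)] Every solution with data in $\mathcal O$ has the asymptotic expansion (\ref{late}) with smooth $(a,\Sigma,T)$, and satisfies (\ref{rates}). It is uniquely determined by this triple.
\end{enumerate}
\end{theorem}

Part (b) asks that the inhomogeneities be long compared with the Hubble radius. The density contrast and the ratio of shear energy to matter energy may be arbitrarily large.

For the proof, fix an analytic structure on $M$ and a global analytic frame $Z_\alpha$. Such a frame exists because $M$ is parallelizable. Let $e_i$ be an oriented $h$-orthonormal frame, propagated by $\dot e_i=-k(e_i)$. Using components in this frame, define
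\[
X_i=tc\,e_i=X_i^\alpha Z_\alpha,\qquad N_{ij}=\tfrac12tc\,\epsilon_{jlm}\,h(\nabla_{e_i}e_l,e_m),\qquad \Omega=t^2\mu,
\]
and
\[
U=\big(X_i^\alpha,\ N_{ij},\ \kappa_{ij},\ \ln(4\Omega/3A^2),\ u_0v_i\big).
\]

\begin{lemma}\label{l3}
For $1<\gamma<2$, $U$ satisfies an autonomous symmetric hyperbolic system
\begin{equation}\label{sh}
\mathcal A^0(U)DU+\mathcal A^\alpha(U)Z_\alpha U=H(U)
\end{equation}
with analytic coefficients, $\mathcal A^\alpha(0)=0$ and $H(0)=0$. A smooth solution of (\ref{sh}) that starts from admissible data gives a solution of (\ref{con})--(\ref{ev}). The system also has the solutions
\begin{equation}\label{ul}
X=N=v=0,\qquad DK=\mathcal F(K),\qquad 2\Omega=(\tr K)^2-\tr K^2>0 .
\end{equation}
\end{lemma}

This is proved in Appendix B. We use the standard theory of such systems \cite{Kato,Tay}: smooth solutions exist locally, are unique, depend continuously on the data over compact time intervals, and continue as long as their $C^1$ norm is bounded.

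\begin{proof}[Proof of Theorem \ref{t4}]
We first show that, for $r$ large, every smooth solution of the field equations for which $\varepsilon=\|U\|_{H^r}$ is small enough at some time is global and quasi-isotropic. We measure $s$ from that time. Following the strategy of \cite{FRS}, we allow high derivatives to grow at a rate independent of their order, and then interpolate.

\emph{High derivatives.} Multiply (\ref{sh}) by $(\mathcal A^0)^{-1}$. The right side becomes $\mathcal LU+O(|U|^2)$ with a constant matrix $\mathcal L$. Apply up to $r$ of the fields $Z_\alpha$. Since $\mathcal A^\alpha(0)=0$, the Moser inequalities bound all commutators and nonlinear terms in $L^2$ by $C_r\|U\|_{C^1}\|U\|_{H^r}$, as long as $|U|\le1$. The energy defined by $\mathcal A^0$ then gives
\begin{equation}\label{hi}
\|U(s)\|_{H^r}\le C_r\|U(0)\|_{H^r}\exp\Big(C_*s+C_r\int_0^s\|U\|_{C^1}ds'\Big).
\end{equation}
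Here $C_*$ is the norm of $\mathcal L$ for the inner product $\mathcal A^0(0)$, so it does not depend on $r$.

\emph{Low derivatives.} Here we use the original equations. The quantities $t^2c^2\Ric$ and $tc\nabla K$ have the schematic forms $X\,ZN+NN$ and $X\,Z\kappa+N\kappa$. They are therefore $O(\|U\|_{C^1}^2)$. From (\ref{sys}), (\ref{X}) and (\ref{N}) we get
\[
DX=\tfrac\delta2X,\qquad DN=\tfrac\delta2N,\qquad D\kappa=-L\kappa,
\]
up to errors $O(\|U\|_{C^1}^2)$. By (\ref{con}) and (\ref{mu}), the remaining components of $U$ are $O(|\kappa|+\|U\|_{C^1}^2)$. With $\beta_0=\min(|\delta|/2,\nu,1)>0$, it follows that
\begin{equation}\label{lo}
\|U(s)\|_{C^0}\le C\Big(\varepsilon e^{-\beta_0s}+\int_0^se^{-\beta_0(s-s')}\|U\|_{C^1}^2ds'+\|U(s)\|_{C^1}^2\Big).
\end{equation}

\emph{Closing the estimates.} The Gagliardo--Nirenberg inequality reads
\[
\|U\|_{C^1}\le C_r\|U\|_{C^0}^{1-\vartheta}\|U\|_{H^r}^\vartheta,\qquad \vartheta=\frac1{r-3/2}.
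\]
Fix $r\geq4$ so that $(1-\vartheta)\beta_0-\vartheta C_*\ge2\beta_0/3$. Suppose that $\|U\|_{C^1}\le\varepsilon^{3/4}e^{-2\beta_0s/3}$ on an initial interval. Then (\ref{hi}) and (\ref{lo}) give
\[
\|U\|_{H^r}\le C\varepsilon e^{C_*s},\qquad \|U\|_{C^0}\le C\varepsilon e^{-\beta_0s},
\]
and hence $\|U\|_{C^1}\le C\varepsilon e^{-2\beta_0s/3}$. For small $\varepsilon$ this improves the assumption. The solution is therefore global and the bounds hold for all $s$.

Now (\ref{hi}) applies with every $r$, and interpolation gives $U=O(e^{-\beta_0s/2})$ in every $C^j$. The frame $\bar e_i=t^{A/2}e_i$ satisfies $D\bar e_i=-\kappa_{ij}\bar e_j$. It therefore converges exponentially in every $C^j$, and the limit is a frame because $\int\tr\kappa\,ds$ is finite. This frame defines the seed $a$, and the solution is quasi-isotropic.

\emph{Proof of (a).} For a quasi-isotropic solution $\bar e_i$ converges in $C^\infty$. So $X$ and $N$ are $O(\tau^{1/2})$, and $U\to0$ in $H^r$. At some finite time $U$ is thus as small as required above. By continuous dependence the same holds for all nearby data.

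\emph{Proof of (b).} As $\ell\to\infty$, the data are eventually admissible, and the initial values of $X$, $N$, $v$ tend to zero in $C^\infty$. So $U(t_1)$ tends to the initial value of the solution (\ref{ul}) with $K(t_1)=t_1k_1$. That solution is
\[
K=\frac tV\Big(\frac{\dot V}3I+\hat k_1\Big),\qquad \dot V=\Big(\tfrac32\tr\hat k_1^2+3\mu_1V^\omega\Big)^{1/2},\qquad V(t_1)=1,
\]
where $2\mu_1=(\tr k_1)^2-\tr k_1^2>0$. Since $\omega>0$, we have $V\sim\mathrm{const}\cdot t^{2/\gamma}$ and $t\dot V/V\to2/\gamma$. Hence $K\to\frac A2I$ at every point.

This equilibrium of $DK=\mathcal F(K)$ is exponentially attracting, and $M$ is compact, so the convergence holds in $C^\infty$. The solution (\ref{ul}) thus becomes arbitrarily small in $H^r$. By continuous dependence, for large $\ell$ the true solution becomes as small as required.

\emph{Proof of (c).} The expansion and the rates follow from Lemma \ref{l2}. Suppose two solutions have the same triple. Apply a time-independent rotation to the frame of one of them, so that the limits of $\bar e_i$ agree. By Lemma \ref{l2}, $U-\tilde U$ then decays faster than any exponential in $s$. Both solutions are bounded in $C^1$, so the energy estimate for their difference gives
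\[
\|(U-\tilde U)(s_1)\|_{L^2}\le Ce^{C(s-s_1)}\|(U-\tilde U)(s)\|_{L^2}\qquad(s\geq s_1).
\]
Letting $s\to\infty$ shows that $U=\tilde U$.
\end{proof}

\subsection{Parameter domains and final counting}

The conditions on $n$ in Theorems \ref{t1} and \ref{t3} cannot be relaxed.

\begin{proposition}
Suppose a solution is quasi-isotropic as $t\to0$ with $\delta\le0$, or as $t\to\infty$ with $\delta\ge0$. Then its seed has constant curvature.
\end{proposition}

\begin{proof}
The trace-free part of (\ref{ev}) is
\[
D\hat\kappa=(1-\tr K)\hat\kappa-\tau\,\widehat{\Ric}(g)+\gamma t^2\mu u_0^2\,\widehat{v\otimes v}.
\]
Integrate over $[s,s+1]$ and let $s\to\infty$. All terms other than the curvature term tend to zero, so
\[
\big(\widehat{\Ric}(a)+o(1)\big)\int_s^{s+1}\tau\,ds'\to0 .
\]
In both cases $\tau$ is bounded away from zero. Hence $\widehat{\Ric}(a)=0$, which in three dimensions means constant curvature.
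\end{proof}

The counts are collected below. For $n\neq0$ a general solution needs nine functions.

\begin{center}
\begin{tabular}{llllc}
\hline
Limit & Type & Range & Data & Functions\\
\hline
$t\to0$ & quasi-isotropic & $n>1-3\gamma/2$ & $a$ & 3\\
$t\to0$ & Kasner-like & (\ref{cond}) & $a,K_*,\mu_0$ & 8\\
$t\to\infty$ & quasi-isotropic & $n<1-3\gamma/2$, $\gamma<2$ & $a,\Sigma,T$ & 9\\
\hline
\end{tabular}
\end{center}

\section{Discussion and conclusions}

For $\gamma<2$, the sign of $3\gamma-2+2n$ decides whether the quasi-isotropic solution is general. When it is positive, the series belongs to the singularity, and Theorem \ref{t1} confirms the count of three functions in \cite{Tr} to all orders. When it is negative, the series belongs to late times, where the shear and time-offset modes decay and supply the six missing functions. The second range is the one in which a falling $c$ solves the flatness problem \cite{B1}. For radiation it is $n<-1$.

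In that range Theorem \ref{t4} is a cosmic no-hair theorem for a decelerating Universe. Shear, density contrast and $|v|$ all decay in the full nonlinear theory. The growth of $|v|$ estimated in \cite{B1} rests on an assumed conservation of angular momentum. The momentum balance (\ref{bal}) instead has a source proportional to $\dot c/c$, which was found at linear order in \cite{AM}. The shear equation in \cite{B2} differentiates the ratio of the shear to $c$. It is a different anisotropic extension of the model, and our results do not apply to it.

It was suggested in \cite{Tr} that $c\to\infty$ might suppress the oscillatory approach to the singularity. For $\gamma<2$, Theorem \ref{t2} gives non-oscillatory solutions with eight functions in the opposite regime, where $c\to0$ fast enough.

Some questions remain open. Condition (\ref{cond}) is sufficient, and we do not claim that it is necessary. The solutions of Theorem \ref{t2} reach the count sought in \cite{Tr} but lack the ninth function, since their singularity is placed at $t=0$ everywhere. We have not determined the past behaviour of generic data. Finally, Theorem \ref{t4} does not cover $\gamma\le1$, where our symmetrizer is not positive, or $\gamma=2$, where the shear mode does not decay.

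\appendix

\section{Proof of Lemma \ref{l1}}

We use majorants with Nagumo weights, in the manner of G\'erard and Tahara \cite{GT}. Take a polydisc about $x_0$, of radius at most $1$, whose closure lies in the given neighbourhood. Let $d(x)\le1$ be the distance to its boundary in the maximum norm, and put
\[
\|\varphi\|_{m,j}=\sup_{s,x}\,e^{m\beta s}d(x)^j|\varphi(s,x)| .
\]
Cauchy's estimate on a disc of radius $d(x)/(j+1)$ gives Nagumo's inequality $\|\partial\varphi\|_{m,j+1}\le e(j+1)\|\varphi\|_{m,j}$. Hence the numbers
\[
Y_m=\max\big(\|(y_m,y_m')\|_{m,2m-2},\ \|[y_m]\|_{m,2m}\big)
\]
are finite. Let $Y=\sum Y_m\epsilon^m$, as a formal series.

Since $M_0$ and $M_1$ are bounded, the propagator for $(y,y')$ satisfies $|\Phi(s,s')|\le e^{\Lambda_0|s-s'|}$ for some $\Lambda_0$. Let $m>m_0=2\Lambda_0/\beta$. No nonzero homogeneous solution is then $O(e^{-m\beta s})$, so
\[
(y_m,y_m')(s)=-\int_s^\infty\Phi(s,s')\,\big(0,R_m(s')\big)\,ds' .
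\]
This bounds $y_m'$, and one more integration from infinity bounds $y_m$:
\[
\|y_m'\|_{m,2m-2}\le\frac2{m\beta}\|R_m\|_{m,2m-2},\qquad \|y_m\|_{m,2m-2}\le\frac2{(m\beta)^2}\|R_m\|_{m,2m-2}.
\]
Each spatial derivative costs a factor of at most $2em$ and one power of $d$. There is at most one on $y_m'$ and at most two on $y_m$. Therefore
\begin{equation}\label{A1}
Y_m\le C\|R_m\|_{m,2m-2}\qquad(m>m_0),
\end{equation}
with $C$ independent of $m$.

A monomial of $R_m$ that comes from $f$ has at least two factors $(y_l,y_l')$, whose orders add up to $m$. It needs at most $2m-4$ powers of $d$. A monomial that comes from $\tau F$ has at least one factor $\tau$, so the orders of its factors $[y_l]$ add up to at most $m-1$. It needs at most $2m-2$ powers of $d$. By Cauchy's estimates for the Taylor coefficients of $f$ and $F$, the right side of (\ref{A1}) is thus at most the coefficient of $\epsilon^m$ in
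\[
\Psi(\epsilon,Y)=\frac{C_1}{1-C_1Y}\Big(Y^2+\frac\epsilon{1-C_1\epsilon}\Big),
\]
for a suitable constant $C_1$.

By the implicit function theorem, the equation
\[
\mathcal Y=\sum_{m\le m_0}Y_m\epsilon^m+\Psi(\epsilon,\mathcal Y)
\]
has a solution that is holomorphic near $\epsilon=0$ and vanishes there. By induction its coefficients dominate the $Y_m$. Hence $Y_m\le C_2^m$, and $|[y_m]|\le(C_2e^{-\beta s}d^{-2})^m$. For large $s$ and $x$ near $x_0$, all the series involved converge absolutely. Summing (\ref{rec}) over $m$ gives (\ref{abs}). \qed

\section{Proof of Lemma \ref{l3}}

For the gravitational variables we adapt the frame reduction of the vacuum Einstein equations in \cite{ERW,FS}. Write $\bar E=t^2E$, $\bar J=t^2J$ and $\bar S=t^2S$. These are analytic functions of $\Omega$ and $v$. By (\ref{con}),
\[
t^2c^2P=\mathcal H:=2\bar E-(\tr K)^2+\tr K^2 .
\]
A star denotes a contraction with constant coefficients, and $(\curl Y)_{ij}=\epsilon_{ilm}X_lY_{mj}$.

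\emph{Gravitational part.} Let $\Gamma_{ilm}=h(\nabla_{e_i}e_l,e_m)$. The variation formula for the Levi-Civita connection gives $\dot\Gamma_{ilm}=-k_{ij}\Gamma_{jlm}+\nabla_lk_{mi}-\nabla_mk_{li}$. Hence
\begin{align}
DX_i&=(1+\sigma)X_i-K_{ij}X_j,\label{X}\\
DN_{ij}&=(1+\sigma)N_{ij}-K_{il}N_{lj}+tc\,\epsilon_{jlm}\nabla_lK_{mi}.\label{N}
\end{align}
The antisymmetric part of the last term is fixed by the momentum constraint:
\[
tc\,\epsilon_{jlm}\nabla_lK_{mi}=tc\,\epsilon_{ilm}\nabla_lK_{mj}+\epsilon_{ijl}\bar J_l .
\]
In three dimensions the Einstein tensor is the double dual of the curvature tensor, which gives $t^2c^2(\Ric-\frac12PI)=\curl N+N*N$. So (\ref{N}) and (\ref{ev}) become
\begin{align*}
DN-\curl K&=(1+\sigma)N-KN+N*\kappa+\epsilon*\bar J,\\
DK+\operatorname{sym}\curl N&=(1-\tr K)K+N*N+\bar S+\tfrac12(\bar E-\tr\bar S-\mathcal H)I .
\end{align*}
The symbol of $\curl$ is antisymmetric and $K$ is symmetric. This pair is therefore symmetric hyperbolic.

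\emph{Fluid part.} In frame components (\ref{bal}) reads
\begin{align*}
D\bar E+X_i\bar J_i&=(2-\tr K)\bar E-\tr(K\bar S)+\sigma\mathcal H+N*\bar J,\\
D\bar J_i+X_j\bar S_{ij}&=(2+\sigma-\tr K)\bar J_i-K_{ij}\bar J_j+N*\bar S .
\end{align*}
Replacing $t^2c^2P$ by $\mathcal H$ has made the VSL source algebraic. The left sides are those of the special relativistic Euler equations. Put $\varphi=\ln\Omega$, $u_i=u_0v_i$ and $\mathcal D=u_0D+u_iX_i$. The usual linear combinations turn the left sides into
\[
\frac w{\gamma^2}\mathcal D\varphi+\frac w\gamma(v_iDu_i+X_iu_i),\qquad
(\delta_{ij}-v_iv_j)\mathcal Du_j+\frac w\gamma(v_iD\varphi+X_i\varphi).
\]
This is symmetric, and the matrix multiplying $D$ is positive because $w>0$ and $w|v|^2<1$.

Together with (\ref{X}) these equations form (\ref{sh}). Every spatial derivative comes with a factor $X$, so $\mathcal A^\alpha(0)=0$. For (\ref{ul}) we have $\mathcal H=0$, and $DK=\mathcal F(K)$ implies $D\Omega=(2-\gamma\tr K)\Omega$. Thus (\ref{ul}) solves the system. In particular $H(0)=0$.

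\emph{Recovery of the field equations.} We use the propagation of analyticity theorem of Alinhac and M\'etivier \cite{AlM}. It states that a smooth solution of a quasilinear symmetric hyperbolic system with analytic coefficients and analytic Cauchy data is analytic, in space and time, as long as it exists.

Suppose first that the initial frame and $k_{ij}$ are analytic. The Cauchy--Kovalevskaya theorem gives a solution of (\ref{sys}) for a short time. Its variables $U$ solve (\ref{sh}), so by uniqueness they agree with the given solution of (\ref{sh}). By (\ref{X}) the $X_i$ remain a frame, and so define a metric $h$, on the whole interval of existence. The definition of $N$ and equations (\ref{con})--(\ref{ev}) are then identities between analytic functions that hold for a short time. They therefore hold throughout.

For smooth data, approximate the initial frame and $k_{ij}$ in $C^\infty$ by analytic ones. No constraint has to be solved, since (\ref{con}) only defines $\mu$ and $v$, and admissibility is an open condition. By continuous dependence the identities pass to the limit on every compact time interval. \qed

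\begin{thebibliography}{99}
\bibitem{Mof} J. W. Moffat, Int. J. Mod. Phys. D 2 (1993) 351.
\bibitem{AM} A. Albrecht and J. Magueijo, Phys. Rev. D 59 (1999) 043516.
\bibitem{B1} J. D. Barrow, Phys. Rev. D 59 (1999) 043515.
\bibitem{MC} J. Miritzis and S. Cotsakis, \emph{Singularities of varying light speed cosmologies}, arXiv:gr-qc/0609090.
\bibitem{B2} J. D. Barrow, \emph{Unusual features of varying speed of light cosmologies}, arXiv:gr-qc/0211074.
\bibitem{LK} E. M. Lifshitz and I. M. Khalatnikov, Adv. Phys. 12 (1963) 185.
\bibitem{KKS} I. M. Khalatnikov, A. Yu. Kamenshchik and A. A. Starobinsky, Class. Quantum Grav. 19 (2002) 3845.
\bibitem{CDLP} G. L. Comer, N. Deruelle, D. Langlois and J. Parry, Phys. Rev. D 49 (1994) 2759; N. Deruelle and D. Langlois, Phys. Rev. D 52 (1995) 2007.
\bibitem{AT} K. Anguige and K. P. Tod, Ann. Phys. 276 (1999) 257.
\bibitem{AR} L. Andersson and A. D. Rendall, Commun. Math. Phys. 218 (2001) 479.
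\bibitem{St} A. A. Starobinsky, JETP Lett. 37 (1983) 66.
\bibitem{Ren} A. D. Rendall, Ann. Henri Poincar\'e 5 (2004) 1041.
\bibitem{RS} I. Rodnianski and J. Speck, J. Eur. Math. Soc. 15 (2013) 2369; T. A. Oliynyk, Commun. Math. Phys. 346 (2016) 293.
\bibitem{BFW} L. Bernhardt, D. Fajman and Z. Wyatt, \emph{Nonlinear stability of Einstein-de Sitter universes}, arXiv:2607.09326.
\bibitem{Tr} D. Trachilis, \emph{Quasi-isotropic asymptotic expansions in varying speed of light cosmologies}, arXiv:2609.11217.
\bibitem{Kato} T. Kato, Arch. Rational Mech. Anal. 58 (1975) 181.
\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations III}, Springer, 1996, Chapters 13 and 16.
\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. 36 (2023) 827.
\bibitem{GT} R. G\'erard and H. Tahara, \emph{Singular Nonlinear Partial Differential Equations}, Vieweg, 1996.
\bibitem{ERW} F. B. Estabrook, R. S. Robinson and H. D. Wahlquist, Class. Quantum Grav. 14 (1997) 1237; L. T. Buchman and J. M. Bardeen, Phys. Rev. D 67 (2003) 084017.
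\bibitem{FS} G. Fournodavlos and J. Smulevici, \emph{The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary}, arXiv:2006.01498.
\bibitem{AlM} S. Alinhac and G. M\'etivier, Invent. Math. 75 (1984) 189; see also K. Kajitani and K. Yamaguti, Ann. Scuola Norm. Sup. Pisa (4) 28 (1999) 471.
\end{thebibliography}

\end{document}
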